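\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}} \def\P{\mathbb{P}} \def\M{\mathbb{M}} \def\O{\mathcal{O}}
\def\tr{\operatorname{tr}}
\def\hess{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{The threshold for dual Nakano positivity of direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} \textit{For a smooth family of curves $\phi:Y\to X$, we show that the adjoint direct image $\phi_\star(K_{Y/X}\otimes L)$ has a metric which is both Nakano and dual Nakano positive as soon as $L-K_{Y/X}$ is ample. No smaller multiple of $K_{Y/X}$ will do. It follows that $S^kE\otimes(\det E)^t$ is dual Nakano positive for all $k$ and all ample bundles $E$ of rank two if and only if $t\geq2$.}

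\section{Introduction}

We ask when the direct image of an adjoint line bundle is dual Nakano positive, that is, when its dual is Nakano negative. For families of curves there is a sharp answer.

\begin{thm}\label{positive}
Let $\phi:Y\to X$ be a proper submersion of complex manifolds whose fibers are connected curves. Let $L$ be a line bundle on $Y$ of positive degree on the fibers. If $L\otimes K_{Y/X}^{-1}$ is semi-ample (resp.\ ample), then $\phi_\star(K_{Y/X}\otimes L)$ has a smooth metric which is both Nakano and dual Nakano semi-positive (resp.\ positive).
\end{thm}

\begin{thm}\label{sharp}
For every rational $\tau\in[0,1)$ there are a $\P^1$-bundle $\phi:Y\to X$ over a projective manifold and an ample line bundle $L$ on $Y$, with $L-\tau K_{Y/X}$ ample, such that $\phi_\star(K_{Y/X}\otimes L)$ has no dual Nakano semi-positive metric.
\end{thm}

For ample $L$ and fibers of any dimension, Mourougane and Takayama \cite{MT} proved that the direct image is Griffiths positive, and Berndtsson \cite{B1} that it is Nakano positive. Dual Nakano positivity is the other classical strengthening of Griffiths positivity. Unlike Nakano positivity, it passes to quotients. The case $L=K_{Y/X}$ of Theorem~\ref{positive} is known from the curvature of the Weil--Petersson metric \cite{LSYY,Sch,Wu}.

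The main application is to vector bundles. The results of \cite{MT,B1} give the Griffiths and Nakano positivity of $S^kE\otimes\det E$ for ample $E$. Some twist is needed, since Griffiths' conjecture is false \cite{DX,OA}. For dual Nakano positivity in rank two, the right exponent is $2$.

\begin{thm}\label{bundles}
Let $k\geq1$.
\begin{enumerate}
\item If $E$ is an ample (resp.\ semi-ample) bundle of rank two, then $S^kE\otimes(\det E)^2$ has a smooth metric which is both Nakano and dual Nakano positive (resp.\ semi-positive).
\item For every $r\geq2$ and every real $t<2-\frac1{k+3}$, there is an ample bundle $E$ of rank $r$ on a projective manifold such that $S^kE\otimes(\det E)^t$ has no dual Nakano semi-positive metric.
\end{enumerate}
\end{thm}

Thus in rank two, $2$ is the least real exponent that works for all $k$, and the least integer that works for any given $k$. In higher rank we obtain only the lower bound (see Remark~\ref{open}).

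When $E$ is Griffiths positive, the exponent $1$ suffices, by the method of Demailly and Skoda \cite{DS,LSY}. Corollary~1.3 of \cite{LSY} asserts the same for ample $E$, and its dual Nakano half is incompatible with part (2). The argument in \cite[\S4.2]{LSY} starts from a horizontally negative metric on the tautological bundle of the dual projective bundle. This is a Finsler positivity condition of Kobayashi's type, and Liu and Wan \cite{LW} have shown that ample bundles need not have Finsler metrics of positive Kobayashi curvature.

For Theorem~\ref{positive} we give $L$ a twisted K\"ahler--Einstein metric. We then adapt the Green function argument known for the Weil--Petersson metric \cite{Wo,LSYY,Wu}, using Kato's inequality to handle the twist.

For the lower bounds, we show that a positivity theorem valid for all ample bundles produces an invariant object on a vector space. Let $\M$ be the space of complex $2\times2$ matrices, and let $SL_2(\C)$ act on the trivial bundle $\M^p\times S^k\C^2$ by
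$$\gamma\cdot(g_1,\dots,g_p;v)=(g_1\gamma^{-1},\dots,g_p\gamma^{-1};\gamma v).$$
A \emph{negative form} is a Nakano semi-negative metric which may be singular and degenerate (see \S\ref{forms}). It has \emph{weight} $a$ in a variable if multiplying that variable by $\lambda\in\C^*$ multiplies the form by $|\lambda|^{2a}$.

\begin{lem}\label{main}
Let $k\geq1$ and $t\geq0$. Assume that for every ample bundle $E$ of rank two on a projective manifold, $S^kE\otimes(\det E)^t$ becomes dual Nakano semi-positive on some smooth finite cover. Then for every $p\geq1$, the bundle $\M^p\times S^k\C^2$ has a non-zero $SL_2(\C)$-invariant negative form of weight $(k+2t)/p$ in each $g_i$.
\end{lem}

We degenerate such a form to one on the space of $k+4$ weighted points of $\P^1$, choosing each degeneration according to the outcome of the previous ones. There $S^k\C^2$ becomes the tangent space of the moduli space $M_{0,k+4}$, and Stokes' formula gives a contradiction.

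\section{The tools}

\subsection{Positivity and negative forms}\label{forms}

We use \cite{De} for plurisubharmonic (psh) functions and \cite[\S6.2]{La} for $\mathbb{Q}$-twisted bundles. We write $dd^c=\frac1{2\pi}\hess$.

A hermitian bundle $F$ with curvature $\sum\Theta_{i\bar j}\,dx_i\wedge d\bar x_j$ is Nakano semi-positive, resp.\ dual Nakano semi-positive, if
$$\sum_{i,j}\langle\Theta_{i\bar j}u_i,u_j\rangle\geq0,\qquad\text{resp.}\qquad\sum_{i,j}\langle\Theta_{i\bar j}u_j,u_i\rangle\geq0,$$
for all vectors $u_i$ in a fiber. Positivity means strict inequality for $(u_i)\ne0$. For a line bundle $\Lambda$ and a real $t$, the conditions on $F\otimes\Lambda^t$ refer to $\Theta_F+t\Theta_\Lambda\otimes\mathrm{Id}$. If $\Lambda$ is ample, they persist when $t$ increases.

A smooth metric $h$ on a bundle $R$ is Nakano semi-negative if and only if
\begin{equation}\label{neg}
\sum_{i,j}\partial_i\bar\partial_j\,h(u_i,u_j)\geq0\quad\text{for all local holomorphic sections }u_i.
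\end{equation}
Indeed the left side equals $|\sum\nabla_iu_i|^2-\sum h(\Theta_{i\bar j}u_i,u_j)$. Note that \eqref{neg} is linear in $h$.

A \emph{negative form} on $R$ is a family $h$ of positive semi-definite hermitian forms on the fibers which is locally a decreasing limit of smooth Nakano semi-negative metrics. We write $h(u)=h(u,u)$. For holomorphic $u$, both $h(u)$ and $\log h(u)$ are psh, the constant $-\infty$ being allowed. Negative forms are stable under holomorphic pull-back, and under multiplication by $|f|^{c}$ for $f$ holomorphic and $c>0$.

Conversely, let $h\geq0$ be locally integrable and satisfy \eqref{neg} in the sense of distributions. In a local frame, the mollified metrics $h*\rho_\delta+\delta\,\mathrm{Id}$ satisfy \eqref{neg} and decrease as $\delta\downarrow0$. So $h$ agrees almost everywhere with a unique negative form.

For a smooth closed real $(1,1)$-form $\theta$, we call $h$ \emph{$\theta$-negative} if $e^\psi h$ is negative for every local solution of $dd^c\psi=\theta$.

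\begin{lem}\label{basic}
\begin{enumerate}
\item A sequence of $\theta$-negative forms which is bounded in $L^1_{loc}$ is locally uniformly bounded. A subsequence converges to a $\theta$-negative form in every $L^a_{loc}$, $a<\infty$.
\item A $\theta$-negative form defined outside a proper analytic subset, and locally bounded near it, extends to a $\theta$-negative form.
\item If $f$ is a finite surjective map of compact manifolds and $f^\star R$ has a non-zero $f^\star\theta$-negative form, then $R$ has a non-zero $\theta$-negative form.
\end{enumerate}
\end{lem}

\begin{proof}
The first two statements are local, so we may take $\theta=0$. By polarization, $h(u,u')$ is a linear combination of non-negative psh functions. Hence (1) follows from the mean value inequality and the compactness of bounded families of psh functions.

In (2) these functions extend as locally bounded psh functions. Their complex Hessians are measures with no mass on the analytic subset, so \eqref{neg} still holds.

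For (3), sum over the fibers of $f$ outside the branch locus and apply (2).
\end{proof}

\subsection{The $L^2$ metric for a family of curves}\label{curves}

Let $\phi$ and $L$ be as in Theorem~\ref{positive}. Since $H^1(Y_x,K_{Y_x}\otimes L)=0$, the sheaf $F=\phi_\star(K_{Y/X}\otimes L)$ is locally free. Put $A=L\otimes K_{Y/X}^{-1}$, and let $e^{-\varphi}$ be a smooth metric on $A$ with $dd^c\varphi\geq0$. We use local coordinates $(x,z)$ in which $\phi(x,z)=x$.

By the Aubin--Yau theorem, on each fiber there is a unique smooth metric $e^{-\psi}$ on $L$ with
\begin{equation}\label{KE}
\rho:=\psi_{z\bar z}=e^{\psi-\varphi}.
\end{equation}
Give the fibers the area form $\sqrt{-1}\rho\,dz\wedge d\bar z$, and put $\Box=-\rho^{-1}\partial_z\partial_{\bar z}$. The linearization of \eqref{KE} is the invertible operator $1+\Box$, so $\psi$ is smooth on $Y$. The kernel $G(z,w)$ of $(1+\Box)^{-1}$ is symmetric and positive. Set
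$$V_i=\partial_i-\frac{\psi_{i\bar z}}\rho\,\partial_z,\qquad\mu_i=-\partial_{\bar z}\frac{\psi_{i\bar z}}\rho,\qquad c_{i\bar j}=\psi_{i\bar j}-\frac{\psi_{i\bar z}\psi_{z\bar j}}\rho,\qquad a_{i\bar j}=\partial\bar\partial\varphi(V_i,\bar V_j).$$
The $V_i$ are the horizontal lifts of the $\partial_i$, the $\mu_i$ are the Kodaira--Spencer forms, and $c_{i\bar j}=\partial\bar\partial\psi(V_i,\bar V_j)$.

We need the twisted form of Schumacher's identity \cite{Sch,Pa}:
\begin{equation}\label{schu}
(1+\Box)c_{i\bar j}=\mu_i\bar\mu_j+a_{i\bar j}.
\end{equation}
To check it at a point, choose $z$ so that all $\psi_{i\bar z}$ vanish there. Differentiating $c_{i\bar j}$ gives $-\Box c_{i\bar j}=(\log\rho)_{i\bar j}-\mu_i\bar\mu_j$. By \eqref{KE}, $(\log\rho)_{i\bar j}=c_{i\bar j}-a_{i\bar j}$ at that point. This proves \eqref{schu}, and shows that $dd^c\psi\geq0$.

Give $F$ the $L^2$ metric defined by $\psi$. Berndtsson's formula \cite[Theorem 1.2]{B2}, polarized in the base direction, reads
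\begin{equation}\label{bern}
\langle\Theta_{i\bar j}u,v\rangle=\int_{Y_x}c_{i\bar j}\,\sqrt{-1}\,u\wedge\bar v\,e^{-\psi}+\big\langle(1+\Box')^{-1}(\mu_iu),\mu_jv\big\rangle.
\end{equation}
Here $\Box'$ is the Laplacian of the $(1,0)$-part of the Chern connection, acting on $L$-valued $(0,1)$-forms on $Y_x$.

\begin{lem}\label{kato}
The kernel $G'$ of $(1+\Box')^{-1}$ satisfies $|G'(z,w)|\leq G(z,w)$.
\end{lem}

\begin{proof}
We have $\Box'(\eta\,d\bar z)=-\partial_{\bar z}\big(\rho^{-1}(\partial_z-\psi_z)\eta\big)d\bar z$. By \eqref{KE}, the map $\eta\,d\bar z\mapsto\eta/\rho$ is a pointwise isometry onto sections of $(A,e^{-\varphi})$. If $\nabla$ is the Chern connection of $A$, this map turns $\Box'$ into
$$-\rho^{-1}\nabla_{\bar z}\nabla_z=-\frac1{2\rho}(\nabla_z\nabla_{\bar z}+\nabla_{\bar z}\nabla_z)+\frac{\varphi_{z\bar z}}{2\rho}.$$
This is the connection Laplacian plus a non-negative potential. Kato's inequality therefore gives $(1+\Box)|\eta|\leq|(1+\Box')\eta|$ in the sense of distributions. Hence $|(1+\Box')^{-1}\eta|\leq(1+\Box)^{-1}|\eta|$ for every smooth $\eta$, which is the claim.
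\end{proof}

\subsection{From ample bundles to invariant forms}

We first need well distributed complete intersection curves. We obtain them from random polynomials, in the spirit of \cite{SZ}.

\begin{lem}\label{random}
Let $X_0$ be a projective manifold of dimension $n\geq2$, and $D\subset X_0$ a hypersurface. Let $\omega$ be a K\"ahler form such that $q\omega$, for some integer $q$, is the pull-back of the Fubini--Study form by a morphism to a projective space. For each $m\geq1$ one can choose homogeneous polynomials $s=(s_1,\dots,s_n)$ of degree $m$ which meet transversally on $X_0$ in a finite set disjoint from $D$, in such a way that the following holds. Put
$$|s|=\frac{|s(x)|}{|x|^m},\qquad w_m=\frac1{qm}\log|s|^2,\qquad\alpha_m=\omega+dd^cw_m.$$
Then $e^{cw_m}\to1$ in $L^a$ for all real $c$ and all $a<\infty$, and $\alpha_m^{n-1}\to\omega^{n-1}$ weakly in $L^{a_0}$ for some $a_0>1$.
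\end{lem}

\begin{proof}
Take the $s_i$ independent, with the unitarily invariant Gaussian law for which $s_i(x)$ has variance $|x|^{2m}$. In affine coordinates $y$ obtained by a unitary change and centered at a given point, $s=\zeta+\sqrt m\,\zeta'y+O(|y|^2)$. The vector $\zeta\in\C^n$ and the matrix $\zeta'$ have independent standard Gaussian entries. At that point $|s|=|\zeta|$ and $|\alpha_m|\leq C|\zeta'|^2/|\zeta|^2$.

Since $|\zeta|^{1-2n}$ is locally integrable on $\C^n$, the expectation of
$$\int_{X_0}\big(|s|+|s|^{-1}+|\alpha_m|^{n-1/2}\big)\,\omega^n$$
is bounded independently of $m$. The conditions on the common zeros hold almost surely, by Bertini's theorem. Choose $s$ satisfying them so that these integrals stay bounded. Then $w_m\to0$ and $e^{cw_m}\to1$ in every $L^a$. Moreover $\alpha_m^j$, $j\leq n-1$, is bounded in $L^{a_0}$ for $a_0=(n-\frac12)/(n-1)$.

Let $1\leq j\leq n-1$ and let $\chi$ be a smooth $(n-j,n-j)$-form. On the blow-up of the common zeros, $\alpha_m$ is smooth and $\chi$ restricts to zero on the exceptional divisor. The Poincar\'e--Lelong formula gives
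$$\int\chi\wedge(\alpha_m-\omega)\wedge\alpha_m^{j-1}=\int w_m\,dd^c\chi\wedge\alpha_m^{j-1}\longrightarrow0.$$
By induction on $j$, $\alpha_m^j\to\omega^j$ as currents, hence weakly in $L^{a_0}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Put $T=k+2t$. Fix $\varepsilon\in\{\frac12,\frac13,\dots\}$ and put $M=\varepsilon^{-3}$.

\smallskip
\emph{Step 1: a bundle over a Grassmannian.}
Let $V$ be the tautological bundle on the Grassmannian of planes in $\C^{M+2}$, and $H=c_1(V^\star)$. Let $X_0$ be the $(\P^3)^p$-bundle whose points consist of a plane and $p$ non-zero linear maps $g_i$ from it to $\C^2$, each taken up to a scalar. Let $\O(-\xi_i)$ be the line bundle spanned by $g_i$, and put $\xi=\frac1p\sum\xi_i$. Let $D$ be the hypersurface where some $g_i$ is not invertible. Outside $D$, the two components of $g_i$ generate $V^\star\otimes\O(\xi_i)$.

The inclusions $\det V\subset\Lambda^2\C^{M+2}$ and
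$$\O(-\xi_i)\otimes\det V\subset V\otimes\C^2\subset\C^{M+2}\otimes\C^2$$
define maps to projective spaces. They give Fubini--Study forms $\omega_H\in H$ and $\omega_i\in H+\xi_i$. Set
$$\omega=(2-\varepsilon)\omega_H+\frac{2\varepsilon}p\sum\omega_i,\qquad\theta=\frac Tp\sum\omega_i-(k+t)\omega_H.$$
Both forms are $U(M+2)$-invariant. The form $\omega$ is K\"ahler and satisfies the hypothesis of Lemma~\ref{random}. The class of $\theta$ is $T\xi+tH$.

\smallskip
\emph{Step 2: ample bundles.}
Apply Lemma~\ref{random}, and let $X_m\subset X_0\times\P^{n-1}$ be the blow-up of the common zeros of the $s_i$. On $X_m$ the form $\alpha_m$ is pulled back from a K\"ahler form on $\P^{n-1}$. In particular $\alpha_m^n=0$.

The $\mathbb{Q}$-twisted bundle $V^\star\langle\xi+\frac23[\alpha_m]\rangle$ is nef on $X_m$. Indeed, on a curve not contained in $D$, each $V^\star\otimes\O(\xi_i)$ is generically generated by sections, so $V^\star\langle\xi\rangle$ is nef there. On $D$, which misses the exceptional divisor, we have $[\alpha_m]=[\omega]$. There it suffices to note that $V^\star$, $H+\xi$ and $\frac23[\omega]-H$ are nef.

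The class $\frac13[\alpha_m]+\frac1m[\omega]$ is ample. Hence
$$V^\star\big\langle\xi+[\alpha_m]+\tfrac1m[\omega]\big\rangle$$
is ample. On a Bloch--Gieseker cover \cite[Theorem 4.1.10]{La} it becomes an ample vector bundle. By the assumption, the $dd^c$-lemma and Lemma~\ref{basic}(3), the bundle $S^kV$ on $X_m$ has a non-zero $(\theta+T\alpha_m+\frac Tm\omega)$-negative form $\tilde h_m$.

\smallskip
\emph{Step 3: the limit $m\to\infty$.}
By Lemma~\ref{basic}(2), $h_m=e^{Tw_m}\tilde h_m$ is $(\theta+2T\omega)$-negative on $X_0$. Normalize its $L^1$ norm to be $1$. A subsequence converges in every $L^a$ to a non-zero $(\theta+2T\omega)$-negative form $h$. By Lemma~\ref{random}, $\tilde h_m\to h$ in every $L^a$ as well.

Let $\psi$ be a potential of $\theta$, and $v$ a holomorphic section of $S^kV$, on an open subset of $X_0$. The function $f_m=e^\psi\tilde h_m(v)$ satisfies $dd^cf_m\geq-Tf_m(\alpha_m+\frac1m\omega)$ on $X_m$. Since $\alpha_m^n=0$, for every test function $\chi\geq0$ on that open set we get
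$$\int f_m\,dd^c\chi\wedge\alpha_m^{n-1}\geq-\frac Tm\int\chi f_m\,\omega\wedge\alpha_m^{n-1}.$$
By Lemma~\ref{random} we may pass to the limit, and obtain
\begin{equation}\label{subh}
\Delta_\omega\big(e^\psi h(v)\big)\geq0,\qquad\text{where }\Delta_\omega=\tr_\omega dd^c.
\end{equation}
All these conditions are linear in $h$. After averaging, we may assume that $h$ is $U(M+2)$-invariant.

\smallskip
\emph{Step 4: the limit $\varepsilon\to0$.}
Use the chart of the Grassmannian formed by the graphs of linear maps $b:\C^2\to\C^M$. It trivializes $V$, with Gram matrix $1+b^*b$, and the $g_i$ become matrices. Put
$$\delta(b)=\log\det(1+b^*b),\qquad\sigma_b=e^{-\delta(b)/4}(1+b^*b)^{1/2},\qquad\kappa(g)=\frac2p\sum_i\log\tr(g_i^*g_i).$$
Then $\sigma_b\in SL_2(\C)$, and $\omega$ and $\theta$ have the respective potentials
$$2\delta(b)+\varepsilon\kappa(g\sigma_b^{-1}),\qquad\psi=\tfrac T2\kappa(g\sigma_b^{-1})-\tfrac k2\delta(b).$$
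Let $u_\varepsilon(g;v)$ be the restriction of $e^\psi h(v)$ to $b=0$. It is defined for $g\in(\M\setminus0)^p$ and has weight $T/p$ in each $g_i$. The form $e^{2T\varepsilon\kappa}u_\varepsilon$ is negative. The invariance of $h$ shows that $u_\varepsilon\neq0$, and that
\begin{equation}\label{orbit}
e^\psi h(v)=u_\varepsilon\big(\sigma_b\cdot(g;v)\big).
\end{equation}

For a traceless hermitian matrix $\eta$, let $Z_\eta$ be the real vector field generating the action of $e^{s\eta}$ on pairs $(g;v)$. Define the traceless hermitian matrix $J(g)$ by $Z_\eta\kappa=2\tr(J\eta)$. Its eigenvalues lie in $[-1,1]$.

Writing $^\circ$ for the traceless part, we have $\log\sigma_b=\frac12(b^*b)^\circ+O(|b|^4)$. So along $b=0$ the metric $\omega$ is an orthogonal sum. Its two parts have potentials $\varepsilon\kappa(g)$ and $\tr\big(b(2+\varepsilon J)b^*\big)$. Summing $b^*b$ over an orthonormal basis for the latter hermitian form gives $M(2+\varepsilon J)^{-1}$, whose traceless part is $-M\varepsilon J/\det(2+\varepsilon J)$.

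By \eqref{orbit}, $e^\psi h(v)$ is a distribution in $g$ which depends smoothly on $b$. We may therefore evaluate \eqref{subh} at $b=0$. In each affine chart of $(\P^3)^p$, with $\Delta_0$ the Laplacian of $dd^c\kappa$, this gives
$$\frac1\varepsilon\Delta_0u_\varepsilon-\frac{M\varepsilon}{2\det(2+\varepsilon J)}\,Z_Ju_\varepsilon\geq0.$$
Since $M=\varepsilon^{-3}$, this means that $Z_Ju_\varepsilon\leq2\varepsilon\det(2+\varepsilon J)\,\Delta_0u_\varepsilon$.

Normalize the $L^1$ norm of $e^{-T\kappa/2}u_\varepsilon$ on $(\P^3)^p$ to be $1$, and let $\varepsilon\to0$. By Lemma~\ref{basic}, a subsequence of $u_\varepsilon$ converges to a non-zero negative form $u$. It has weight $T/p$ in each $g_i$, so it extends to $\M^p$. On $(\M\setminus0)^p\times S^k\C^2$ it satisfies $Z_Ju\leq0$ in the sense of distributions.

\smallskip
\emph{Step 5: invariance.}
We use the convexity argument of Kempf and Ness \cite{KN}. The flow $\Phi_s$ of $-Z_J$ is complete and preserves the $SL_2(\C)$-orbits. For $s\geq0$ we have $u\leq u\circ\Phi_s$ almost everywhere. This holds everywhere, because a psh function equals its essential upper limit at each point.

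Consider an orbit on which the $g_i$ are invertible, and identify it with $SL_2(\C)$. On it, $\kappa$ is an $SU(2)$-invariant exhaustion function, convex along each curve $s\mapsto e^{s\eta}\cdot g$. So $\{J=0\}$ is the set where $\kappa$ is minimal, and is compact. Along the flow, $\kappa$ decreases at the rate $2\tr J^2$. Hence every trajectory has a cluster point in $\{J=0\}$.

As $u$ is upper semi-continuous and does not decrease along the flow, it is bounded on the orbit by its maximum on $\{J=0\}$. A bounded psh function on $SL_2(\C)$ is constant on the cosets of unipotent subgroups, hence constant. Thus $u$ is invariant almost everywhere, and therefore everywhere.
\end{proof}

\subsection{Merging two points}

We now view the rows of a matrix as linear forms on $\C^2$. All the negative forms below live on the trivial bundle with fiber $S^k\C^2$, over a product of copies of $\M$ and $(\C^2)^\star$. We call such a form \emph{admissible} if it is non-zero, is $SL_2(\C)$-invariant, and has a non-negative weight in each factor.

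\begin{lem}\label{merge}
Let $h$ be admissible on $\M\times W$, of weight $d$ in the matrix with rows $(\ell,\ell')$. Assume that $h=O(|\ell|^{2b})$ locally uniformly, where $b\geq0$. Then there is an admissible form on $(\C^2)^\star\times W$ with the same weights on $W$, and with a weight $d'$ in the first factor such that
$$\max(0,2b-d)\leq d'\leq d.$$
\end{lem}

\begin{proof}
Let $\mathcal C$ be the convex cone of invariant negative forms which have the same weights as $h$ and are $O(|\ell|^{2b})$. For such a form $h_1$, the function
$$\lambda\mapsto\log h_1(\lambda\ell,\ell',w)(v)-b\log|\lambda|^2$$
is subharmonic. By the maximum principle, the constant in $O(|\ell|^{2b})$ is controlled by a local bound for $h_1$. So $\mathcal C$ is closed in $L^1_{loc}$. By homogeneity and Lemma~\ref{basic}(1), the elements whose trace has integral $1$ over the product of the unit balls form a compact convex base of $\mathcal C$.

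Any commuting family of continuous linear automorphisms of such a cone has a common eigenvector in it. Indeed, Schauder's theorem gives an eigenvector of one of them. The corresponding eigencone is closed, convex and stable under the others. Induction settles finite families, and compactness the general case.

Apply this to the substitutions $\ell'\mapsto\ell'+c\ell$, $c\in\C$. The eigenvalue is a homomorphism $\C\to\mathbb{R}_{>0}$. It is $O((1+|c|)^{2d})$ by homogeneity, hence trivial. So the subcone of forms fixed by these substitutions is non-zero.

This subcone is stable under $\ell'\mapsto\lambda\ell'$, $\lambda\in\C^*$, and contains a common eigenvector $h_1$ of these maps. The eigenvalue is a locally bounded character, so it equals $|\lambda|^{2e}$ for some real $e$. Thus $h_1$ has weight $e$ in $\ell'$ and weight $d-e$ in $\ell$. Local boundedness gives $e\geq0$, and the definition of $\mathcal C$ gives $d-e\geq b$.

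Where $\ell\wedge\ell'\neq0$, the form $h'=|\ell\wedge\ell'|^{-2e}h_1$ does not depend on $\ell'$. It is a non-zero invariant negative form on $\{\ell\neq0\}\times W$, of weight $d'=d-2e\in[2b-d,d]$ in $\ell$. If $d'$ were negative, then $h'(v)$ would tend to $0$ at infinity on each affine line of $(\C^2)^\star$ missing the origin, and would vanish by the maximum principle. So $d'\geq0$, and $h'$ extends across $\ell=0$ by Lemma~\ref{basic}(2).
\end{proof}

\subsection{Configurations of $k+4$ points}

\begin{lem}\label{points}
Let $k\geq1$ and $N=k+4$. Let $b_1,\dots,b_N\in[0,1)$ satisfy
$$\sum_jb_j-2b_i<N-2\quad\text{for every }i.$$
Then there is no admissible form of weights $(b_1,\dots,b_N)$ on $((\C^2)^\star)^N$.
\end{lem}

\begin{proof}
Identify linear forms with polynomials of degree at most $1$ in $z$, and $S^k\C^2$ with the dual of the space of polynomials $Q$ of degree at most $k$.

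\smallskip
\emph{Step 1: forms of weight one.}
Let $\hat h$ be an invariant negative form of weights $(1,\dots,1)$. Given distinct $z_1,\dots,z_{N-1}\in\C$, choose linear forms $\ell_i$ vanishing at $z_i$ and a non-zero constant $\ell_N$. Put $P=\prod\ell_i$. For a tangent vector $\dot z=(\dot z_1,\dot z_2)$ define
$$\nu_{\dot z}(Q)=\sum_{i=1}^2\dot z_i\,\frac{Q(z_i)}{P'(z_i)},\qquad\beta(\dot z)=\hat h_{(\ell_1,\dots,\ell_N)}(\nu_{\dot z}).$$
Rescaling the $\ell_i$ does not change $\beta$. Neither does an affine change $z=\lambda z'+c$. Indeed, the corresponding element of $SL_2(\C)$ multiplies $Q(z_i)$ by $\lambda^{-k/2}$ and $P'(z_i)$ by $\lambda^{1-N/2}$, while $\dot z_i$ is multiplied by $\lambda^{-1}$. These factors cancel because $N=k+4$.

Fix $z_3,\dots,z_{N-1}$. Let $\mathcal F$ be the set of affine functions $z_i-z_j$ of $(z_1,z_2)$, where $i\in\{1,2\}$ and $i<j<N$. Let $\Omega\subset\C^2$ be the complement of their zeros. We regard $\beta$ as a semi-positive $(1,1)$-form on $\Omega$ with locally bounded coefficients. Applying \eqref{neg} to the pull-back of $\hat h$, with $u_1=\nu_{\partial_2}$ and $u_2=-\nu_{\partial_1}$, gives
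\begin{equation}\label{ddbeta}
\hess\beta\geq0.
\end{equation}
We claim that
\begin{equation}\label{log}
\beta\leq C\vartheta,\qquad\text{where }\vartheta=\sum_{f\in\mathcal F}\sqrt{-1}\,\frac{df\wedge d\bar f}{|f|^2}.
\end{equation}

Put $d_0=|z_1-z_2|$, and $d_i=\min_{3\leq j<N}|z_i-z_j|$ for $i=1,2$. Make an affine change after which $z_1=0$ and $\min(d_0,d_1)=1$. Take $\ell_1=z$, $\ell_N=1$, and $\ell_j=1-z/z_j$ for the other $j$. These forms stay in a fixed bounded set, and $\nu_{\partial_1}(Q)=Q(0)$. Since $\hat h$ is locally bounded, and by symmetry,
$$\beta(\partial_i)\leq C\min(d_0,d_i)^{-2}\qquad(i=1,2).$$
This proves \eqref{log} where $2d_0\geq\max(d_1,d_2)$.

Otherwise, say $2d_0<d_1$. Normalize so that $z_1=0$ and $d_1=1$. Take $\ell_2=z-z_2$ and the other forms as before. With $P_0=\prod_{j\geq3}\ell_j$ we have
$$\nu_{\partial_1+\partial_2}(Q)=\frac{(Q/P_0)(z_2)-(Q/P_0)(0)}{z_2}.$$
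This functional is uniformly bounded, because $|z_2|\leq\frac12$ and $|P_0|\geq4^{-N}$ on $|z|\leq\frac34$. In the original coordinate we get $\beta(\partial_1+\partial_2)\leq Cd_1^{-2}$. Also $d_2\geq d_0$, so $\beta(\partial_2)\leq Cd_0^{-2}$. Writing $\dot z=\dot z_1(\partial_1+\partial_2)+(\dot z_2-\dot z_1)\partial_2$ completes the proof of \eqref{log}.

\smallskip
\emph{Step 2: decay at the boundary.}
Suppose that $h$ is admissible of weights $(b_i)$, and put $c_i=1-b_i$. The hypothesis says that $0<c_i<\frac12\sum c_j$. So $2c/\sum c_j$ lies in the relative interior of the polytope $\{x\in[0,1]^N:\sum x_i=2\}$, whose vertices are the $e_i+e_j$. Hence $c=\sum_{i<j}\gamma_{ij}(e_i+e_j)$ with all $\gamma_{ij}>0$. Write $[i,j]=\ell_i\wedge\ell_j$. The form
$$\hat h=h\prod_{i<j}|[i,j]|^{2\gamma_{ij}}$$
is invariant and negative, of weights $(1,\dots,1)$. Let $\beta$ be the associated form on $\Omega$.

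For $f=z_i-z_j\in\mathcal F$, the invariant function
$$\varrho=\frac{[i,j]\,[3,N]\,[4,N]}{[3,4]\,[i,N]\,[j,N]}$$
is homogeneous of degree $0$ in every variable, and restricts on $\Omega$ to a non-zero constant multiple of $f$. Since all $\gamma_{ij}$ are positive, the forms $|\varrho|^{\pm\eta}\hat h$ are still negative for small $\eta>0$. Applying \eqref{log} to them gives $\beta\leq C|f|^{\pm\eta}\vartheta$. Thus, for some $\eta'>0$,
\begin{equation}\label{decay}
\beta\leq Ce^{-\eta'\sqrt\Psi}\,\vartheta,\qquad\text{where }\Psi=\sum_{f\in\mathcal F}(\log|f|^2)^2.
\end{equation}

\smallskip
\emph{Step 3: Stokes' formula.}
The function $\Psi$ exhausts $\Omega$, and
$$\hess\Psi=2\vartheta,\qquad\sqrt{-1}\,\partial\Psi\wedge\bar\partial\Psi\leq4\Psi\vartheta,\qquad\int_{\Psi\leq s}\vartheta^2=O(s).$$
For the last bound, integrate each non-zero term of $\vartheta^2$ in the affine coordinates $(f,f')$ that it involves.

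Choose a smooth convex function $\chi$ with $\chi'=-1$ on $(-\infty,s]$, $\chi=0$ on $[s+1,\infty)$, and $\chi''\leq2$. Testing \eqref{ddbeta} against $\chi(\Psi)$ and using \eqref{decay}, we get
$$2\int_{\Psi\leq s}\beta\wedge\vartheta\leq8(s+1)\int_{s\leq\Psi\leq s+1}\beta\wedge\vartheta=O\big(s^2e^{-\eta'\sqrt s}\big).$$
Letting $s\to\infty$ shows that $\beta=0$ almost everywhere. The psh function $\beta(\partial_1)$ then vanishes identically.

By invariance, whenever the $\ell_i$ are pairwise independent, $h$ vanishes on the evaluation at the zero of $\ell_1$. The hypothesis is symmetric, so the same holds for each $\ell_i$. These $k+4$ evaluations span $S^k\C^2$. Hence $h=0$, a contradiction.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem~\ref{positive}]
Choose $\varphi$ with $dd^c\varphi\geq0$, and with $dd^c\varphi>0$ in the ample case. This is the only use of the hypothesis on $L\otimes K_{Y/X}^{-1}$. We keep the notation of \S\ref{curves}.

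By \eqref{schu}, the matrix $(c_{i\bar j})$ is semi-positive, and positive in the ample case. Formula \eqref{bern} then gives the assertion on Nakano positivity, as in \cite{B1}.

For the dual condition, fix $x\in X$ and vectors $u_i\in F_x$. Choose measurable unitary frames of $K_{Y_x}$ and $L|_{Y_x}$, so that $\mu_i$, $u_i$ and $G'$ become scalar functions. Put
$$\Gamma(z,w)=\sum_i\mu_i(z)\overline{u_i(w)}.$$
Substituting \eqref{schu} into \eqref{bern}, and integrating over $Y_x\times Y_x$, we find
\begin{align*}
\sum_{i,j}\langle\Theta_{i\bar j}u_j,u_i\rangle
={}&\iint G(z,w)\sum_{i,j}a_{i\bar j}(z)\,\overline{u_i(w)}\,u_j(w)\\
&+\iint G(z,w)\,|\Gamma(z,w)|^2+\iint G'(w,z)\,\Gamma(z,w)\,\overline{\Gamma(w,z)}.
\end{align*}
By Lemma~\ref{kato} and the symmetry of $G$, the third integral is at most
$$\frac12\iint G(z,w)\big(|\Gamma(z,w)|^2+|\Gamma(w,z)|^2\big)=\iint G(z,w)\,|\Gamma(z,w)|^2$$
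in absolute value. So the sum is at least the first integral. That integral is non-negative, and it is positive if $dd^c\varphi>0$ and $(u_i)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundles}]
(1) Let $Y=\P(E)$ be the bundle of rank one quotients, so that $K_{Y/X}=\O_E(-2)\otimes\phi^\star\det E$. Take $L=\O_E(k+2)\otimes\phi^\star\det E$. Then
$$L\otimes K_{Y/X}^{-1}=\O_E(k+4),\qquad\phi_\star(K_{Y/X}\otimes L)=S^kE\otimes(\det E)^2,$$
and Theorem~\ref{positive} applies.

\smallskip
(2) We may assume $t\geq0$. We first prove a slightly stronger statement in rank two:

\smallskip
$(*)$ \emph{There is an ample bundle $E$ of rank two on a projective manifold such that $S^kE\otimes(\det E)^t$ is not dual Nakano semi-positive on any smooth finite cover.}
\smallskip

Put $N=k+4$ and $T=k+2t$. The hypothesis on $t$ says that
$$T<N-\frac2{N-1}=\frac{(N-2)(N+1)}{N-1}.$$
Choose $p$ so large that $e=T/p$ satisfies
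\begin{equation}\label{choice}
\frac TN+e<1,\qquad\frac{N-1}{N+1}(T+2e)<N-2.
\end{equation}

Suppose that $(*)$ fails. Lemma~\ref{main} gives an admissible form on $\M^p$ of weights $(e,\dots,e)$. Apply Lemma~\ref{merge} with $b=0$ to each factor in turn. We obtain an admissible form in $p$ linear forms, which we call \emph{small}, with weights in $[0,e]$. Add $N$ further linear forms $\ell_1,\dots,\ell_N$ on which it does not depend. Their weights $b_1,\dots,b_N$ are initially $0$.

Now remove the small forms one at a time. At each step take a small form $\ell'$, of weight $a$, and an index $i$ for which $b_i$ is currently \emph{least}. Apply Lemma~\ref{merge} to the matrix $(\ell_i,\ell')$, with $d=b_i+a$ and $b=b_i$. This removes $\ell'$, changes $b_i$ by at most $a$, and leaves all other weights unchanged.

Let $b_*$ be the largest value taken by $\min_ib_i$ during the process. Only a least weight is ever changed, so $b_i\leq b_*+e$ at all times. The sum of all the weights never increases, so $Nb_*\leq T$. By \eqref{choice}, the final weights lie in $[0,1)$.

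We bound the final value of $\Sigma_i=\sum_jb_j-2b_i$ in two ways. First,
$$\Sigma_i\leq\sum_{j\neq i}b_j\leq(N-1)(b_*+e).$$
Second, each step changes $\Sigma_i$ by at most $a$. So the sum of $\Sigma_i$ and of the weights of the remaining small forms never increases. When $\min_jb_j=b_*$, this sum is at most $T-2b_*$. Hence at the end
$$\Sigma_i\leq T-2b_*.$$
Averaging the two bounds with coefficients $\frac2{N+1}$ and $\frac{N-1}{N+1}$ gives
$$\Sigma_i\leq\frac{N-1}{N+1}(T+2e)<N-2.$$
This contradicts Lemma~\ref{points}, and proves $(*)$.

For $r>2$, choose $t'$ with $t<t'<2-\frac1{k+3}$, and let $E'$ be given by $(*)$ for $t'$. Choose an integer $q\geq1$ with $t''=t\big(1+\frac{r-2}q\big)\leq t'$. On a Bloch--Gieseker cover we have $\det E'=\Lambda^q$ for an ample line bundle $\Lambda$. The bundle $E=E'\oplus\Lambda^{\oplus(r-2)}$ is ample, and $S^kE'\otimes(\det E')^{t''}$ is a quotient of $S^kE\otimes(\det E)^t$. The quotient is not dual Nakano semi-positive, so neither is $S^kE\otimes(\det E)^t$.
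\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose $k$ with $1+\tau<2-\frac1{k+3}$, and let $E$ be given by $(*)$ for $t=1+\tau$. After a finite cover, $(\det E)^\tau$ is a line bundle. On $Y=\P(E)$ take the ample line bundle $L=\O_E(k+2)\otimes\phi^\star(\det E)^\tau$. The class of $L-\tau K_{Y/X}$ is $(k+2+2\tau)\,c_1(\O_E(1))$, which is ample. The direct image is $S^kE\otimes(\det E)^{1+\tau}$, which has no dual Nakano semi-positive metric.
\end{proof}

\begin{rem}\label{open}
Let $t(r,k)$ be the infimum of the $t$ for which $S^kE\otimes(\det E)^t$ is dual Nakano positive for all ample $E$ of rank $r$. We have shown that
$$2-\frac1{k+3}\leq t(2,k)\leq2,\qquad\text{hence}\qquad\sup_kt(2,k)=2.$$
We do not know $t(2,k)$ exactly for a fixed $k$. For $r\geq3$ the lower bound is the same. Applying the Griffiths positive case of \cite{LSY} to $E\otimes\det E$ gives $t(r,k)\leq k+r+1$. We have not been able to decide whether $t(r,k)\leq2$ in every rank. Our proof does not extend, because Lemma~\ref{kato} uses that the fibers are curves.
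\end{rem}

\end{document}
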